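\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}
\title[Vanishing Of Local Cohomology Is PSPACE-Complete]{Vanishing Of
Local Cohomology In Prime Characteristic Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of deciding whether $H^i_I(R)=0,$ where
$I$ is an ideal of $R=\Fp[x_1,\cdots,x_n].$ The problem is
PSPACE-complete for every prime $p,$ and in particular it can be
solved in singly exponential time. Lyubeznik numbers and equations
for the support of $H^i_I(R)$ can also be computed in polynomial
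space.
\end{abstract}
\maketitle

In what follows $k$ is a perfect field of characteristic $p>0,$
$R=k[x_1,\cdots,x_n],$ $\m=(x_1,\cdots,x_n),$ and $I$ is generated by
polynomials $f_1,\cdots,f_s$ of degree at most $d,$ where
$d\geqslant1.$ In algorithmic statements $k=\Fp.$ The input then
consists of $p,$ an index $i,$ and the coefficients and exponent
vectors of the terms of the $f_l,$ all written in binary. Output is
not counted as work space. We prove:

\begin{theorem}\label{main}
Put $N=\binom{s}{i}\binom{id+n}{n}.$ In space polynomial in the length
of the input one can
\begin{enumerate}
\item[(a)] decide whether $H^i_I(R)=0;$
\item[(b)] compute the Bass numbers $\mu^j(\m,H^i_I(R))$ for all $j;$
\item[(c)] list polynomials of degree at most $(n+1)N$ whose common
zero set is the support of $H^i_I(R).$
\end{enumerate}
Apart from reading the input, {\rm(a)} and {\rm(b)} can also be done
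in time $(sdp)^{O(n)},$ and {\rm(c)} in time $(sdp)^{O(n^2)}.$

For each fixed $p,$ problem {\rm(a)} is PSPACE-complete, even when the
$f_l$ are quadratic forms.
\end{theorem}

Part (a) computes the cohomological dimension of $I.$ If
$I\subseteq\m,$ the numbers in (b) are the Lyubeznik numbers
$\lambda_{j,n-i}$ of $(R/I)_\m.$

The first algorithm for (a) is due to Lyubeznik~\cite{L97}. The
problem of making it efficient, especially in its use of memory, was
taken up by Y.~Zhang~\cite{Z14}, and Katzman and W.~Zhang~\cite{KZ18}
gave an algorithm for the support. These algorithms work with a
presentation of an Ext or Koszul cohomology module. That requires
syzygies, whose degrees can be doubly exponential in $n$~\cite{BS88},
and already ideal membership needs exponential space~\cite{MM82}. We
know of no earlier singly exponential bound for any of (a), (b), (c).

We use no presentation. The Koszul complex is cut off in low degree,
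which changes its cohomology, but we show that the error is killed by
the Frobenius trace. That the trace contracts degrees is a familiar
principle; see Christol~\cite{C79}, Anderson~\cite{A00} and
Blickle~\cite{B13}. Y.~Zhang~\cite{Z11} applied it to Koszul
cohomology. Working up to nilpotence is the viewpoint of Blickle and
B\"ockle~\cite{BB11}. Our lower bound is a characteristic $p$ version
of Scheiblechner's theorem~\cite{S07} that connectedness of complex
varieties is PSPACE-hard.

We begin with notation. Always $q=p^e,$ and
$\mathbf1=(1,\cdots,1).$ The trace $T:R\rightarrow R$ is the additive
map with
$$T(cx^b)=c^{1/p}x^{(b+\mathbf1)/p-\mathbf1}$$
if $p$ divides every entry of $b+\mathbf1,$ and $T(cx^b)=0$ otherwise.
It satisfies
\begin{equation}\label{trace}
T(g^pv)=gT(v),\qquad \deg T(v)\leqslant\frac{\deg v+n}{p}-n.
\end{equation}
Let $K$ be the cohomological Koszul complex on $f_1,\cdots,f_s.$ Thus
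$K^r$ is free on symbols $\varepsilon_S$ with
$S\subseteq\{1,\cdots,s\}$ and $|S|=r,$ and
$\partial\varepsilon_S=\sum_{l\notin S}\pm f_l\varepsilon_{S\cup\{l\}}.$
Let $K(q)$ be the same complex for $f_1^q,\cdots,f_s^q.$ Put
$f_S=\prod_{l\in S}f_l,$ and let $\phi_e:K\rightarrow K(q)$ multiply
$\varepsilon_S$ by $f_S^{q-1}.$ We fix $i$ and write
$$M=H^i(K),\qquad H=H^i_I(R)=\varinjlim H^i(K(q)),$$
with natural map $\pi:M\rightarrow H.$ Base change $F^*$ along the
$p$-th power map of $R$ is exact and preserves supports. So
$H^i(K(q))=F^{e*}M,$ and the following result applies to $M$ and $H.$

\begin{theorem}\label{root} (See \cite[Proposition 2.3]{L97}.)
Let $U$ be a finitely generated $R$-module, let
$\beta:U\rightarrow F^*U$ be $R$-linear, and let $\mathcal U$ be the
direct limit of the modules $F^{e*}U$ under the maps $F^{e*}\beta.$ If
$\overline U$ is the image of $U$ in $\mathcal U,$ then $\mathcal U$
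is an increasing union of submodules isomorphic to
$F^{e*}\overline U,$ $e\geqslant0.$ In particular
$\Supp\mathcal U=\Supp\overline U.$
\end{theorem}

Define additive operators on $K$ by
$$\kappa(v\varepsilon_S)=T(f_S^{p-1}v)\varepsilon_S,\qquad
\kappa_a(z)=\kappa(x^az)\quad\text{for }a\in\{0,\cdots,p-1\}^n.$$
They commute with $\partial,$ because
$T(f_S^{p-1}f_l^pv)=f_lT(f_S^{p-1}v),$ and so they act on $M.$ A
composite of $e$ of the $\kappa_a$ will be called a \emph{word of
length $e.$} By \eqref{trace},
$$\kappa_{a_{e-1}}\cdots\kappa_{a_0}(z)
=\kappa^e(x^{a_0+pa_1+\cdots+p^{e-1}a_{e-1}}z),\qquad
\kappa^e(v\varepsilon_S)=T^e(f_S^{q-1}v)\varepsilon_S.$$
Hence the words of length $e$ are the maps $z\mapsto\kappa^e(x^az)$
with $a\in\{0,\cdots,q-1\}^n,$ and each such word $w$ satisfies
$w(g^qz)=gw(z).$ The next lemma is a form of the duality
of~\cite{LZZ11}.

\begin{lemma}\label{dual}
Apply $T^e$ coordinatewise, and let $a$ run over
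$\{0,\cdots,q-1\}^n.$ Then
$$\theta:K(q)\longrightarrow\bigoplus_aK,\qquad
z\longmapsto(T^e(x^az))_a$$
is an isomorphism of complexes of abelian groups, with
$\theta(g^qz)=g\theta(z)$ and $\theta\phi_e(z)=(\kappa^e(x^az))_a.$
Consequently, for $\xi\in M:$
\begin{enumerate}
\item[(a)] $\pi(\xi)=0$ if and only if all sufficiently long words
kill $\xi;$
\item[(b)] for any $e,$ $\pi(\xi)=0$ if and only if $\pi(w\xi)=0$ for
every word $w$ of length $e.$
\end{enumerate}
\end{lemma}

\begin{proof}
Each $v\in R$ is uniquely a sum $\sum_ax^{(q-1)\mathbf1-a}v_a^q,$ and
one checks on monomials that $v_a=T^e(x^av).$ So $\theta$ is
bijective. Its other properties follow from \eqref{trace} and the
formula for $\kappa^e.$ Therefore $\phi_e(\xi)=0$ in $H^i(K(q))$
exactly when all words of length $e$ kill $\xi.$ This gives (a). Since
there are finitely many words of each length, (b) follows from (a).
\end{proof}

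For $t\geqslant0$ let $K_t^r\subseteq K^r$ consist of the elements
whose coordinates have degree at most $rd+t.$ These form a subcomplex
$K_t$ of finite-dimensional $k$-vector spaces, and $K$ is the union of
the $K_t.$ If $z\in K_t^r,$ then by \eqref{trace} the coordinates of
$\kappa_a(z)$ have degree at most
$$\frac{(p-1)rd+(rd+t)+(p-1)n+n}{p}-n=rd+\frac tp.$$
Thus
\begin{equation}\label{contract}
\kappa_a(K_t)\subseteq K_{\lfloor t/p\rfloor}.
\end{equation}
In particular a word of length $e$ carries $K_t$ into $K_0$ once
$q>t.$ Put
$$V_t=H^i(K_t),$$
so that $\dim V_0\leqslant\dim K_0^i=N.$ Words act on $V_t$ and
commute with the natural map $\iota:V_t\rightarrow M.$ They are
semilinear and $k$ is perfect, so their kernels and images are
$k$-subspaces. The map $\iota$ need be neither injective nor
surjective.

\begin{proposition}\label{finite}
{\rm(a)} Let $v\in V_t$ and $e\geqslant\dim V_t.$ Then
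$\pi\iota(v)=0$ if and only if every word of length $e$ kills $v$ in
$V_t.$

{\rm(b)} Let $W$ be the sum of the spaces $wV_0$ over all words $w$ of
length $e,$ where $e\geqslant\dim V_0.$ Then $W$ does not depend on
$e,$ the annihilator $\fa\subseteq R$ of $\pi\iota(W)$ is a radical
ideal, and $\Supp H=V(\fa).$

{\rm(c)} $H=0$ if and only if $W=0.$
\end{proposition}

\begin{proof}
(a) Let $Z_e\subseteq V_t$ be the common kernel of the words of length
$e.$ These subspaces increase, and
$Z_{e+1}=\bigcap_a\kappa_a^{-1}(Z_e).$ So the chain is constant as
soon as two consecutive terms agree, and hence for
$e\geqslant\dim V_t.$ If $v\in Z_e,$ then $\pi\iota(v)=0$ by
Lemma~\ref{dual}.

Conversely, suppose $\pi\iota(v)=0,$ and represent $v$ by a cocycle
$z\in K_t^i.$ By Lemma~\ref{dual} there is a length $e_1$ such that
$wz=\partial y_w$ with $y_w\in K^{i-1},$ for every word $w$ of that
length. The finitely many $y_w$ lie in some $K_u.$ Choose $e_2$ with
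$p^{e_2}>u.$ For a word $w'$ of length $e_2$ we have
$w'wz=\partial(w'y_w),$ and $w'y_w\in K_0\subseteq K_t$ by
\eqref{contract}. Hence $v\in Z_{e_1+e_2}\subseteq Z_e.$

(b) Let $W_e$ be the sum of the images of $V_0$ under the words of
length $e.$ These subspaces decrease, and
$W_{e+1}=\sum_a\kappa_aW_e.$ So they are constant for
$e\geqslant\dim V_0,$ and
\begin{equation}\label{stable}
W=\sum_a\kappa_aW.
\end{equation}
Suppose $g^p\in\fa.$ For $\xi\in\iota(W),$ Lemma~\ref{dual}(b) gives
$\pi(g\kappa_a\xi)=\pi(\kappa_a(g^p\xi))=0.$ By \eqref{stable},
$g\in\fa.$ Therefore $\fa$ is radical.

The finitely generated submodule $Q=R\cdot\pi\iota(W)$ of $H$ has
support $V(\fa),$ so $V(\fa)\subseteq\Supp H.$ Now let $g\in\fa$ and
$\xi\in M.$ By \eqref{contract} and the definition of $W,$ there is an
$e$ such that every word $w$ of length $e$ carries $\xi$ into
$\iota(W).$ Then $\pi(w(g^q\xi))=g\pi(w\xi)=0$ for all these $w,$ and
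so $g^q\pi(\xi)=0$ by Lemma~\ref{dual}(b). Hence
$\Supp\pi(M)\subseteq V(\fa).$ By Theorem~\ref{root},
$\Supp H=\Supp\pi(M).$

(c) If $H=0,$ then $W=0$ by (a). If $W=0,$ then $\fa=R$ and $H=0$ by
(b).
\end{proof}

To compute the support we need to know in which degree to look for its
equations. The following argument makes quantitative the method
of~\cite{Z11}, which treats maximal ideals by a degree estimate and
reduces other primes to them by a linear projection.

\begin{proposition}\label{degree}
The elements of $\fa$ of degree at most $(n+1)N$ have common zero set
$\Supp H.$
\end{proposition}

\begin{proof}
Local cohomology commutes with extension of $k,$ and $\fa$ remains
radical because $k$ is perfect. So we may take $k$ algebraically
closed. We claim that, for each $j,$ the degrees of the
$j$-dimensional components of $\Supp H$ add up to at most $N.$

First let $j=0.$ By Lemma~\ref{dual}(b), $\kappa$ acts on $\pi(M).$
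Since $R=\sum_aR^px^a,$ equation \eqref{stable} shows that
$\kappa(Q)=Q.$ Let $E$ be the direct summand of $Q$ supported at the
isolated points of $V(\fa).$ The projection $Q\rightarrow E$ is
multiplication by some $g\in R$ that is idempotent modulo $\fa.$ Hence
$$\kappa(E)=\kappa(g^pQ)=g\kappa(Q)=E.$$
As $E$ has finite dimension over $k,$ it lies in $\pi\iota(V_t)$ for
some $t.$ For $q>t$ we get $E=\kappa^e(E)\subseteq\pi\iota(V_0).$ So
the number of isolated points is at most $\dim E\leqslant N.$

The case $j=n$ is trivial. For $0<j<n,$ make a general linear change
of coordinates. Then projection to the first $j$ coordinates is
generically \'etale of degree $\deg Y$ on every $j$-dimensional
component $Y.$ Let $L$ be an algebraic closure of
$k(x_1,\cdots,x_j),$ and put $R'=L[x_{j+1},\cdots,x_n].$ Since $R'$ is
flat over $R,$ the support of $H^i_{IR'}(R')=H\otimes_RR'$ is the
inverse image of $\Supp H.$ Each $Y$ contributes $\deg Y$ points to
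it. They map to the generic point of $Y,$ so they lie on the inverse
image of no other component and are isolated. The $f_l$ have degree at
most $d$ in $R',$ which has fewer variables than $R.$ The case $j=0$
for $R'$ now proves the claim.

An irreducible affine variety of degree $\delta$ is the zero set of
polynomials of degree at most $\delta$ \cite[Proposition 3]{H83}.
Products of such polynomials, one for each component, cut out
$\Supp H.$ They have degree at most $(n+1)N,$ and they belong to $\fa$
because $\fa$ is radical.
\end{proof}

Next we treat Bass numbers. Let $C$ be the cohomological Koszul
complex of $M$ on $x_1,\cdots,x_n.$ Multiplication by a variable maps
$V_t$ to $V_{t+1}.$ So $C$ is the direct limit of complexes $C_t$ with
$$C_t^j=\bigoplus_{J\subseteq\{1,\cdots,n\},\ |J|=j}V_{t+j}.$$
Put $x_J=\prod_{l\in J}x_l,$ and let $\gamma$ act on the summand
indexed by $J$ through $z\mapsto\kappa(x_J^{p-1}z).$ By \eqref{trace}
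this map carries $K_{t+j}$ into $K_{\lfloor t/p\rfloor+j},$ and
$\kappa(x_J^{p-1}x_l^pz)=x_l\kappa(x_J^{p-1}z).$ We thus obtain
compatible chain maps $\gamma:C_t\rightarrow C_{\lfloor t/p\rfloor}$
and $\gamma:C\rightarrow C.$

\begin{proposition}\label{bass}
Put $U_0=H^j(C_0).$ Then $\mu^j(\m,H)=\dim\gamma^eU_0$ for every
$e\geqslant\dim U_0.$
\end{proposition}

\begin{proof}
The module $U=H^j(C)$ is finitely generated and killed by $\m,$ so it
has finite dimension over $k.$ Let $\alpha:U_0\rightarrow U$ be the
natural map. For $q>t,$ the operator $\gamma^e$ maps $H^j(C_t)$ to
$U_0.$ An element of $\ker\alpha$ vanishes in some $H^j(C_t),$ and is
therefore killed by a power of $\gamma.$ An element of $U$ comes from
some $H^j(C_t),$ and is therefore carried into $\alpha(U_0)$ by a
power of $\gamma.$ For large $e,$ $\gamma$ is bijective on
$\gamma^eU_0$ and on $\gamma^eU.$ It follows that $\alpha$ maps the
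first of these spaces isomorphically onto the second. Call their
dimension $\rho.$ The chain $\gamma^eU_0$ is constant for
$e\geqslant\dim U_0,$ so it remains to show that $\mu^j(\m,H)=\rho.$

By exactness of $F^*,$ the module $F^{e*}U$ is the $j$-th Koszul
cohomology of $H^i(K(q))$ on $x_1^q,\cdots,x_n^q.$ Taking the double
direct limit along the diagonal gives
$$H^j_\m(H)=\varinjlim F^{e*}U.$$
This system has the form required in Theorem~\ref{root}. Its map
$U\rightarrow F^{e*}U$ is induced by $x_J^{q-1}\phi_e$ on the summand
indexed by $J.$ The isomorphism $\theta$ of Lemma~\ref{dual} turns
multiplication by $x_l^q$ into multiplication by $x_l.$ So it
identifies $F^{e*}U$ with $\bigoplus_aU,$ and the map
$U\rightarrow F^{e*}U$ with $u\mapsto(\gamma^e(x^au))_a.$ Since
$\m U=0,$ the kernel of this map is $\ker\gamma^e.$ Hence
$\overline U\cong(R/\m)^\rho.$

By Theorem~\ref{root}, $H^j_\m(H)$ is an increasing union of modules
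$(R/(x_1^q,\cdots,x_n^q))^\rho.$ Each has a socle of dimension $\rho,$
and so does the union. Finally, all the modules $H^l_\m(H)$ are
injective~\cite{HS93}, which implies that $\mu^j(\m,H)$ is the
dimension of the socle of $H^j_\m(H)$ \cite[Lemma 1.4]{L93}.
\end{proof}

The lower bound rests on the next construction.

\begin{proposition}\label{hard}
Fix $p$ and a language in PSPACE. From an input string one can
construct in polynomial time quadratic forms over $\Fp$ whose
projective zero set $X$ over $\overline{\mathbb F}_p$ is a nonempty
union of lines and planes, and is connected if and only if the string
is in the language.
\end{proposition}

\begin{proof}
Take a deterministic polynomial-space machine that decides the
language and has a unique accepting configuration $c_{\rm acc}.$ For
the given string, encode configurations in $\{0,1\}^b$ with $b$
polynomially bounded. Let $c_{\rm in}$ be the initial one. One step of
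the machine is computed by a polynomial-size circuit
$\nu:\{0,1\}^b\rightarrow\{0,1\}^b,$ which we take to fix halting
configurations. Put $\tau_*=2^b-1.$ The computation halts within
$\tau_*$ steps. On pairs $(c,\tau)$ with
$0\leqslant\tau\leqslant\tau_*,$ viewed as strings of length $h=2b,$
define
$$\sigma(c,\tau)=
\begin{cases}
(\nu(c),\tau+1)&\text{if }\tau<\tau_*,\\
(c_{\rm acc},\tau_*)&\text{if }\tau=\tau_*\text{ and }c=c_{\rm acc},\\
(c_{\rm in},0)&\text{otherwise.}
\end{cases}$$
Let $G$ be the graph on $\{0,1\}^h$ joining each $u$ to $\sigma(u).$
Every orbit reaches $(c_{\rm in},0)$ or the fixed point
$(c_{\rm acc},\tau_*).$ If the string is accepted, the former point
reaches the latter, and $G$ is connected. Otherwise they lie on
different cycles of $\sigma,$ hence in different components of $G.$

Compute $\sigma$ by a circuit of NAND gates with wires $1,\cdots,r.$
Let $1,\cdots,h$ be the inputs and $o_1,\cdots,o_h$ the outputs, and
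let each wire $l>h$ be the NAND of earlier wires $l',l''.$ For
$u\in\{0,1\}^h$ let $\hat u\in\{0,1\}^{r+1}$ consist of a $1$ in
position $0$ followed by the values of the wires. In variables
$y_0,\cdots,y_r$ consider the equations
$$y_l(y_l-y_0)=0\quad(1\leqslant l\leqslant r),\qquad
y_0y_l=y_0^2-y_{l'}y_{l''}\quad(h<l\leqslant r).$$
If $y_0=0$ they force $y=0,$ so their solutions are exactly the scalar
multiples of the vectors $\hat u.$ Impose them on each of three blocks
of variables $y,y',y'',$ and add the equations
$$y_{o_l}y'_0=y_0y'_l,\qquad y'_ly''_0=y'_0y''_l,\qquad
y''_ly_0=y''_0y_l\qquad(1\leqslant l\leqslant h).$$
Let $X\subseteq\mathbb P^{3r+2}$ be the zero set.

Write $P_u,P'_u,P''_u$ for the points having $\hat u$ in the first,
second or third block respectively, and zero elsewhere. Let $\Gamma$
be the graph on these points with edges
$$P_uP'_{\sigma(u)},\qquad P'_uP''_u,\qquad P''_uP_u.$$
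Each nonzero block of a point of $X$ determines a vertex of $\Gamma.$
The added equations say precisely that these vertices are pairwise
adjacent. So $X$ is the union of the lines and planes spanned by the
edges and triangles of $\Gamma,$ and two of them meet only if they
share a vertex. Hence $X$ is connected if and only if $\Gamma$ is.
Contracting the edges of the last two kinds turns $\Gamma$ into $G.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $0\leqslant i\leqslant\min(n,s),$ since otherwise $H=0.$
As $k=\Fp,$ all the operators above are linear. Put $B=(n+1)N.$

Given $t,$ compute a basis of $V_t$ from the matrices of
$K_t^{i-1}\rightarrow K_t^i\rightarrow K_t^{i+1},$ and then the
matrices of the $p^n$ operators $\kappa_a$ on $V_t.$ Let
$A_e\subseteq\operatorname{End}(V_t)$ be the span of the words of
length $e.$ The pairwise products of the elements of a basis of $A_e$
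span $A_{2e},$ and we select from them a basis, of size at most
$(\dim V_t)^2.$ Repeating this gives a basis of $A_e$ for the least
power of two $e\geqslant\dim V_t.$ Call this space $A(t).$

For (a), test whether $A(0)=0.$ By Proposition~\ref{finite}(c) this is
equivalent to $H=0.$ For (b), form the complex $C_0$ from
$V_0,\cdots,V_n,$ raise $\gamma$ on $H^j(C_0)$ to a power at least
$\dim H^j(C_0)$ by repeated squaring, and take the rank. This is
$\mu^j(\m,H)$ by Proposition~\ref{bass}. For (c), compute $W=A(0)V_0.$
Multiplication by a polynomial $g$ of degree at most $B$ maps $V_0$ to
$V_B.$ By Proposition~\ref{finite}(a), $g\in\fa$ if and only if $A(B)$
kills $gW\subseteq V_B.$ This is a linear system in the coefficients
of $g.$ By Proposition~\ref{degree}, a basis of its solutions cuts out
$\Supp H.$

We now estimate the cost. For $r\leqslant i+1,$
$$\dim K_t^r\leqslant s^{n+1}\binom{(n+1)d+t+n}{n}.$$
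This is $(2sd)^{O(n)}$ for $t\leqslant n,$ and $(2sd)^{O(n^2)}$ for
$t=B.$ The entries of $\partial$ and $\kappa_a$ in the monomial bases
are, up to sign, coefficients of the $f_l$ and of the $f_S^{p-1}.$
These polynomials have $(dp)^{O(n)}$ terms. Gaussian elimination
therefore gives the stated time bounds.

For the space bound, let $D=(sdp)^{O(n^2)}$ bound $p$ and the sizes of
all the matrices used. Taking $d$ as small as possible, $\log D$ is
polynomial in the length of the input. A coefficient of $f_S^{p-1}$ is
computed in space $(\log D)^{O(1)}$ by recursion on products and
repeated squares: the depth is $O(n+\log p),$ and each level stores an
exponent vector and a bounded number of elements of $\Fp.$ Products,
ranks, selection of a basis from a list, kernels and solutions of
linear systems are computed by uniform circuits of size $D^{O(1)}$ and
depth $(\log D)^{O(1)}$~\cite{BGH82,M87}. So any specified entry of
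the result is computed in space $(\log D)^{O(1)},$ given access to the
entries of the data~\cite{B77}. Each algorithm above is a composite of
$O(\log D)$ such stages. We store no intermediate matrix, and
recompute an entry whenever it is needed. The total space is then
$(\log D)^{O(1)}.$

It remains to prove hardness. Let $I$ be generated by the forms of
Proposition~\ref{hard}, in $n=3r+3$ variables. Hartshorne's second
vanishing theorem \cite[Theorem 7.5]{H68} states that if a homogeneous
ideal $I$ defines $X\subseteq\mathbb P^{n-1}$ of positive dimension
over an algebraically closed field, then $H^{n-1}_I(R)=0$ if and only
if $X$ is connected. Vanishing is unaffected by passing from $\Fp$ to
$\overline{\mathbb F}_p.$ Hence every language in PSPACE reduces to
(a) in polynomial time.
\end{proof}

In the last construction $X$ has no isolated points, so
$H^{n-1}_I(R)$ is supported at $\m$ by the Hartshorne--Lichtenbaum
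theorem. Deciding whether the Lyubeznik number $\lambda_{0,1}$ is zero
is therefore PSPACE-complete as well. The index $i$ grows in this
construction, and for bounded degrees it has to, unless
P${}={}$PSPACE:

\begin{proposition}
For fixed $p,$ $d$ and $i,$ the vanishing of $H^i_I(R)$ can be decided
in time polynomial in $n$ and $s.$
\end{proposition}

\begin{proof}
The spaces $K_0^{i-1},K_0^i,K_0^{i+1}$ have polynomial dimension. The
operator $\kappa_a$ is zero on $K_0^i$ unless
$a\equiv-\mathbf1-b\pmod p$ for some monomial $x^b$ of degree at most
$pid.$ There are only polynomially many such $a,$ and the test of
Proposition~\ref{finite}(c) can be run with these alone.
\end{proof}

Our arguments give nothing in characteristic zero. There Walther's
algorithm~\cite{W99} decides vanishing by means of Gr\"obner bases in
the Weyl algebra, and the proof of hardness above remains valid.

\begin{question}
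Can the vanishing of $H^i_I(\mathbb Q[x_1,\cdots,x_n])$ be decided in
polynomial space?
\end{question}

\end{document}
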